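\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Xw}{X_{wur}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
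\DeclareMathOperator{\fdeg}{fdeg}

\begin{document}
\title[The nilpotent cone and the Plancherel density]
{The nilpotent cone and the Plancherel density of representations of unipotent reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opdam proved that the tempered representations of unipotent reduction of a
reductive $p$-adic group, split over an unramified extension, have an essentially
unique Langlands parameterisation that satisfies the conjectures of Hiraga, Ichino
and Ikeda up to constants, and that for adjoint groups Lusztig's parameterisation
satisfies them exactly. We give a simpler proof. One identity in the equivariant
$K$-theory of the dual Lie algebra reduces the Plancherel formula, constants
included, to supercuspidal representations, for all root systems at once. The
supercuspidal case, including its uniqueness statement, is proved directly.
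\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field whose residue field has $q=v^2$ elements.
Let $G$ be the group of $F$-points of a connected reductive group that splits over
an unramified extension, and write ${}^LG=G^\vee\rtimes\langle\theta\rangle$. The
Plancherel measure $\nu_{Pl}$ decomposes the distribution $f\mapsto f(1)$ into
tempered characters. Hiraga, Ichino and Ikeda \cite{HII} predict its density in
terms of enhanced Langlands parameters $(\varphi,\rho)$. For a discrete series
representation their prediction is
\[
\fdeg(\pi_{\varphi,\rho})=\frac{\dim\rho}{|S^\natural_\varphi|}\,
|\gamma(0,\Ad\circ\varphi,\psi)|.
\]
For tempered representations of unipotent reduction, Opdam
\cite[Theorem 4.5.1]{Opd4} proved that there is a parameterisation for which the
prediction holds up to constants independent of $q$, that it is essentially unique,
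and that for adjoint $G$ Lusztig's parameterisation gives the exact constants. We
reprove all three statements in Theorem \ref{thm:main}.

The earlier proof computes $\nu_{Pl}$ by residues and compares the answer with the
prediction. We start from the predicted measure, which has a simple description in
terms of Haar measures on compact subgroups of ${}^LG$. It defines a trace on the
Hecke algebra of each unipotent type. Irreducible modules are separated by their
weights, so it suffices to evaluate this trace on the commutative Bernstein
subalgebra. There the true trace is a contour integral of the $\mu$-function. The
weight multiplicities of a packet are Euler characteristics of varieties of
parabolic subgroups of $G^\vee$, and our main tool, Theorem \ref{thm:ind},
integrates these against the predicted measure. The result is the same contour
integral. No contour is moved, and no non-cuspidal discrete series is examined
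individually.

Uniqueness reduces to recovering a cuspidal parameter from its $\gamma$-factor. The
second logarithmic derivative at $q=1$ determines the image of Frobenius. The
degree in $q$ then determines the nilpotent element, except in one family, where a
short count is needed.

The main results we quote are Lusztig's classification, which is part of the
statement, the contour integral for the trace of an affine Hecke algebra, and the
degrees of the cuspidal unipotent characters of finite groups. They are stated in
Section \ref{sec:uni}. We assume no case of the conjectures and no existence or
uniqueness theorem for spectral transfer maps. The supercuspidal case is still
treated type by type, and the data for that computation are displayed in full.

\section{The conjectures of Hiraga, Ichino and Ikeda for unramified parameters}
\subsection{Unramified parameters and $\gamma$-factors}
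We take $\psi$ of conductor $\mathfrak p_F$, so that a parahoric subgroup with
reductive quotient $\overline\Pbb$ has volume
$\Vol(\Pbb)=v^{-\dim\overline\Pbb}|\overline\Pbb|$. Gothic letters denote Lie
algebras on the dual side; thus $\fg=\mathrm{Lie}(G^\vee)$. Put
\[
A_G=Z(G^\vee)^{\theta,\circ},\qquad \Omega_G=X^*(Z(G^\vee))^\theta,\qquad
\Xw(G)=\mathrm{Hom}(\Omega_G,\C^\times)=Z(G^\vee)_\theta .
\]
The last group is the group of weakly unramified characters of $G$.

A \emph{parameter} is a $G^\vee$-conjugacy class of pairs $\varphi=(r,e)$, where
$r\in G^\vee\theta$ is semisimple, $e\in\fg$ and $\Ad(r)e=qe$. The group $\Xw(G)$
acts by multiplying $r$. There is an $\mathfrak{sl}_2$-triple $(e,h,f)$ such that
$r=sv^h$ with $s$ centralising the triple. This identifies parameters with
unramified Langlands parameters, $s$ being the image of Frobenius. Let
$S_\varphi\subset G^\vee$ be the centraliser of $s$ and the triple. We call
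$\varphi$ \emph{tempered} if $s$ is compact, and \emph{discrete} if
$S_\varphi^\circ=A_G$. A tempered parameter is determined by the class of $r$: the
polar decomposition gives $s$ and $h$, and $h$ determines the triple in the fixed
algebra $\fg_s$ up to conjugacy.

Let $V_a$ be the irreducible $\mathfrak{sl}_2$-module of dimension $a$. If
$\varphi$ is tempered, a module $U$ for $s$ and the triple is a sum of modules
$\epsilon\otimes V_a$ on which $s$ is a scalar $\epsilon$. By the definition of the
local factors,
\begin{equation}\label{eq:gamma}
\gamma(U):=|\gamma(0,U\circ\varphi,\psi)|=\prod_{\epsilon\otimes V_a\subset U}
\frac{|v^{(a-1)/2}-\epsilon v^{-(a-1)/2}|}{|v^{(a+1)/2}-\epsilon v^{-(a+1)/2}|}.
\end{equation}
For a Levi subgroup $M$ and $r\in M^\vee\theta$ put
\begin{equation}\label{eq:rel}
\gamma^G_M(r)=v^{-\dim\fg/\fm}\,
\frac{\det(1-r\mid\fg/\fm)}{\det(1-q^{-1}r\mid\fg/\fm)} .
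\end{equation}
On $\epsilon\otimes V_a$ the quotient of determinants telescopes to
$(1-\epsilon v^{a-1})/(1-\epsilon v^{-a-1})$. Hence
$\gamma_M^G(r)=\gamma(\fg/\fm)$ for tempered parameters of $M$. Also
$\gamma^G_M(ar)\to1$ when $a\in A_M$ goes to infinity in a generic direction.

\subsection{A measure on the tempered parameters}
For each $\theta$-stable nilpotent orbit choose a triple. Let $C_e$ be its
centraliser in $G^\vee\theta$, and let $K_e$ be the intersection of $C_e$ with a
maximal compact subgroup of its centraliser in ${}^LG$. Give $K_e$ the invariant
probability measure $ds$.

\begin{definition}
Let $\Gamma(s,e)$ be the product \eqref{eq:gamma} for $U=\fg$, with the numerators
for $a=1$ left out. Define a measure $\kappa_G$ on tempered parameters by
\[
\int\Psi\,d\kappa_G=\sum_e\int_{K_e}\Psi(sv^h,e)\,\Gamma(s,e)\,ds .
\]
\end{definition}

Let $L$ be a Levi subgroup with split centre $Z_L$, and let
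$L^\natural\subset L^\vee$ be the dual group of $L/Z_L$. Let $\pi$ be a
representation of $L$, square integrable modulo the centre, with enhanced parameter
$(\varphi,\rho)$, and put $S^\natural_\varphi=S_\varphi\cap L^\natural$. The
unitary unramified characters of $Z_L$ carry the measure dual to $\Vol$, of total
mass $(v-v^{-1})^{-\dim A_L}$. Let $d\pi$ be its pull-back to the orbit of unitary
unramified twists of $\pi$, or of $\varphi$. Conjecture 1.5 of \cite{HII} says that
the Plancherel density at $i_L^G\pi$ is
\begin{equation}\label{eq:HII}
c_L\,\frac{\dim\rho}{|S_\varphi^\natural|}\,\gamma(\fg/\fa_L)\,d\pi ,
\end{equation}
with $c_L$ independent of the orbit. (Normalising the total mass to $1$ would only
move a power of $v-v^{-1}$ into $c_L$.) Conjecture 1.4, on formal degrees, is the
case $L=G$ with $c_G=1$.

\begin{lemma}\label{lem:density}
Let $\varphi$ be a tempered discrete parameter of $L$ whose centraliser in $G^\vee$
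lies in $L^\vee$. Near $\varphi$ we have
$d\kappa_G=|S^\natural_\varphi|^{-1}\gamma(\fg/\fa_L)\,d\pi$. Almost every tempered
parameter of $G$ is of this kind, for some Levi subgroup of the quasi-split form.
\end{lemma}
\begin{proof}
Every tempered parameter is discrete in some ${}^LL$, and its generic twists by
$A_L$ satisfy the hypothesis. Let $\mathfrak c\subset\fg$ be the centraliser of the
triple. By Weyl's integration formula, the image of $ds$ on the classes of the
elements $as$, with $a\in A_L$ compact and near $1$, is
$|\pi_0S_\varphi|^{-1}|\det(1-as\mid\mathfrak c/\fa_L)|\,da$, where $da$ has mass
$1$. The determinant supplies the missing numerators, so its product with $\Gamma$
is $(v-v^{-1})^{-\dim A_L}\gamma(\fg/\fa_L)$. Finally $L^\vee=A_LL^\natural$, so
the isogeny $A_L\to L^\vee/L^\natural=Z_L^\vee$ has degree
$|S^\natural_\varphi|/|\pi_0S_\varphi|$.
\end{proof}

\subsection{Earlier results and sources of the argument}
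The proof in \cite{Opd4} rests on the following work.
\begin{enumerate}
\item[(a)] The residue calculus for affine Hecke algebras \cite{Opd2}.
\item[(b)] Reeder's computation of the formal degrees of all unipotent discrete
series of split exceptional groups \cite{Re1}.
\item[(c)] The construction and classification of spectral transfer maps
\cite{Opd3,Fe}.
\item[(d)] The determination of rational constants by deformation of the Hecke
parameters and by Dirac induction \cite{CKK,CO}.
\item[(e)] The supercuspidal case \cite{FO,FOS1}, whose uniqueness statement uses
(c).
\end{enumerate}
Feng, Opdam and Solleveld \cite{FOS2} later found the constants for non-adjoint
groups, taking the adjoint case as input. Below, (a)--(d) are not needed and (e) is
reproved.

The work closest to our method is that of Kazhdan and Okounkov \cite{KO} on the
spherical Eisenstein spectrum of split groups. The idea of replacing residues by
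local cohomology along nilpotent orbits is theirs, and Lemma \ref{lem:loc} is a
twisted form of their decomposition. What we add is its use with the classes of
Lemma \ref{lem:euler}, which detect the weights of a whole packet over any cuspidal
support. These are motivic Chern classes in the sense of \cite{BSY}, although we
need none of that theory. Lemma \ref{lem:indep} and its proof are due to Evens and
Mirkovi\'c \cite{EM}; see also \cite{BC,Ma}. The use of cyclotomic factors of odd
order at the end of Proposition \ref{prop:unique} comes from Feng and Opdam
\cite{FO}. The passage from $G_{ad}$ to $G$ is a rearrangement of that in
\cite{Opd4}.

\section{An induction formula on the dual group}
Let ${}^LG\times\C^\times$ act on $\fg$, with $z\in\C^\times$ acting by $z^2$.
Varieties and sheaves in this section are equivariant for this group, or for its
analogue for a Levi subgroup. A parameter $(r,e)$ gives an element
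$\xi=(r,v^{-1})$ which fixes $e$. We write $\chi$ for the topological Euler
characteristic and $\int\cdot\,d\chi$ for the integral of a constructible function.
For equivariant $K$-theory see \cite[Chapter 5]{CG} and \cite{Th}.

\subsection{Local cohomology along nilpotent orbits}
The class of a coherent sheaf $\Fc$ on $\fg$ is a virtual character $\ch\Fc$ of
${}^LG\times\C^\times$. On the stabiliser of a point it restricts to the character
of the derived fibre. If $\Fc$ is supported on the nilpotent cone, then
$H^0(\fg,\Fc)^{G^\vee}$ is finite dimensional. Let $I_G(\Fc)$ be the trace of
$(\theta,v^{-1})$ on this space.

\begin{lemma}\label{lem:loc}
$I_G(\Fc)=\det(-\theta\mid\fg)\,v^{-\dim\fg}\int\ch\Fc(\xi)\,d\kappa_G$.
\end{lemma}
\begin{proof}
We compute the trace of $(\theta,z)$ as a Laurent series in $z$. Filtering the
nilpotent cone by closed unions of orbits writes it as a sum of contributions from
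the local cohomology along the orbits. Orbits moved by $\theta$ contribute zero.

Let $\Oc=G^\vee e$ be $\theta$-stable, with normal bundle $N$. Filtering by powers
of the ideal of $\Oc$, the local cohomology has graded pieces
\[
R\Gamma(\Oc,\ \Fc|_\Oc\otimes\det N\otimes\Sym^kN)[-\mathrm{rk}\,N],\qquad k\ge0,
\]
where the restriction is derived. Their $G^\vee$-invariants are the cohomology of
the stabiliser of $e$ with values in the fibre. In the Euler characteristic the
unipotent radical, with Lie algebra $\mathfrak u$, contributes
$\sum(-1)^i\Lambda^i\mathfrak u^*$. The trace of $\theta$ on the invariants of the
reductive part is an average over $K_e$.

Write $\fg=\bigoplus\epsilon\otimes V_a$. The element $(sz^{-h},z)$ has eigenvalues
$\epsilon z^{a+1}$ on $N_e\cong\fg^f$, and $\epsilon^{-1}z^{a-1}$ with $a>1$ on
$\mathfrak u^*$. So each power of $z$ occurs for finitely many $k$, and $\Oc$
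contributes
\[
\int_{K_e}\ch\Fc(sz^{-h},z)\ \prod_{a>1}(1-\epsilon^{-1}z^{a-1})\
\prod_{a\ge1}\frac{-\epsilon z^{a+1}}{1-\epsilon z^{a+1}}\ ds .
\]
This converges at $z=v^{-1}$. For each $a$ the multiset of the $\epsilon$ is stable
under inversion, so the two products together equal
$\det(-s\mid\fg^f)v^{-\dim\fg}\Gamma(s,e)$. Since $s$ preserves a symplectic form
on $\fg/\fg^f$, we have $\det(-s\mid\fg^f)=\det(-s\mid\fg)=\det(-\theta\mid\fg)$.
\end{proof}

\subsection{Euler characteristics of fixed point sets}
Let $p:X\to\fg$ be a projective morphism with nilpotent image, and let $E$ be a
virtual vector bundle on $X$. Define a function on parameters by
\[
\Psi_{X,E}(r,e)=\int_{p^{-1}(e)^\xi}\tr(\xi\mid E)\,d\chi .
\]
For a bundle $U$ put $\Lambda_y(U)=\sum(-y)^i\Lambda^iU^*$. This is invertible as a
Laurent series in $y^{-1}$. For smooth $X$ put
\[
\Fc_y(X,E)=p_*\bigl(E\otimes\Lambda_y(TX)\bigr)\,/\,\Lambda_y(T\fg).
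\]
Its coefficients are classes of sheaves supported on the nilpotent cone.

\begin{lemma}\label{lem:euler}
On tempered parameters the series $\ch\Fc_y(X,E)(\xi)$ converges uniformly at
$y=1$, and its sum is $\Psi_{X,E}(r,e)$.
\end{lemma}
\begin{proof}
The slice $\Sigma=e+\fg^f$ is transverse to all orbits, hence to $p$. So
$X'=p^{-1}(\Sigma)$ is smooth and $TX-T\fg$ restricts to $TX'-T\Sigma$. By base
change,
\[
\ch\Fc_y(X,E)(\xi)=
\frac{\ch p_*(E\otimes\Lambda_y(TX'))(\xi)}{\det(1-y\xi^{-1}\mid T_e\Sigma)} .
\]
The numerator is a polynomial in $y$. The eigenvalues of $\xi$ on $T_e\Sigma$ have
modulus at most $q^{-1}$, so the expansion converges for $|y|>q^{-1}$. For the same
reason $e$ is the only fixed point in $\Sigma$, and $Z=X'^{\xi}=p^{-1}(e)^\xi$ is
smooth and projective. Let $N$ be its normal bundle in $X'$. At $y=1$ the Lefschetz
fixed point formula identifies the quotient with the trace of $\xi$ on
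\[
R\Gamma\bigl(Z,\ E\otimes\Lambda_1(TX')/\Lambda_1(N)\bigr)
=R\Gamma\bigl(Z,\ E\otimes\Lambda_1(TZ)\bigr).
\]
By Riemann--Roch this is $\int_Z\tr(\xi\mid E)\,c_{top}(TZ)=\Psi_{X,E}(r,e)$.
\end{proof}

Call a function $\Psi$ on parameters \emph{regular} if for every $e$ the function
$s\mapsto\Psi(sv^h,e)$ comes from a regular class function on $C_e$.

\begin{lemma}\label{lem:span}
Every regular function is a linear combination of functions $\Psi_{X,E}$ with $X$
smooth and $A_G$ acting trivially on $X$.
\end{lemma}
\begin{proof}
We may assume that $\Psi$ is supported on one orbit $\Oc$, and is given there by a
character of the centraliser of the triple in ${}^LG$, that is, by a vector bundle
on $\Oc$. Let $X$ be an equivariant resolution of $\overline\Oc$. As $X$ is smooth,
the bundle extends to a virtual bundle $E$ on $X$, and
$\Psi=\Psi_{X,E}-\Psi_{X\setminus\Oc,E}$. If $Y$ is singular, let $Y'\to Y$ be its
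canonical resolution, $Y_1$ its singular locus, and $Y_1'$ the preimage of $Y_1$.
Then $\Psi_{Y,E}=\Psi_{Y',E}-\Psi_{Y'_1,E}+\Psi_{Y_1,E}$, and we conclude by
induction on the dimension.
\end{proof}

\subsection{Parabolic induction}
Let $P^\vee=M^\vee N^\vee$ be a $\theta$-stable parabolic subgroup. For
$\varphi=(r,e)$ put
\[
\Pc_\varphi=\{gP^\vee\in G^\vee/P^\vee:\ g^{-1}rg\in P^\vee\theta,\
\Ad(g^{-1})e\in\fp\}.
\]
Projection to the Levi factor attaches to $gP^\vee\in\Pc_\varphi$ a parameter
$\varphi_g$ of $M$, in general not tempered. Only finitely many occur. For a
function $\Psi$ on the parameters of $M$ put
$(\Ind\Psi)(\varphi)=\int_{\Pc_\varphi}\Psi(\varphi_g)\,d\chi$.

\begin{thm}\label{thm:ind}
Let $\Psi$ be a regular function on the parameters of $M$, and let $a_0\in A_M$
have sufficiently small eigenvalues on $\fg/\fp$. Then
\[
\int\Ind\Psi\ d\kappa_G=\int(\Psi\,\gamma_M^G)(a_0\varphi)\ d\kappa_M(\varphi).
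\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:span} we may take $\Psi=\Psi_{Y,E}$, with $Y$ smooth and
projective over $\fm$, and with $A_M$ acting trivially on $Y$ and by a character
$\beta$ on $E$. The variety $X=G^\vee\times^{P^\vee}(Y\times_\fm\fp)$ is smooth and
projective over $\fg$, and $E$ defines a bundle on it. Fibring over
$G^\vee/P^\vee$ gives $\Psi_{X,E}=\Ind\Psi$.

Now $G^\vee$-invariant cohomology on $X$ is $P^\vee$-equivariant cohomology on
$Y\times_\fm\fp$. To pass to $M^\vee$ acting on $Y$, we multiply by
$\Lambda_1(\fn)$ for the cohomology of $N^\vee$, and by $\Sym(z^{-2}\fn^*)$ for the
functions on the fibres. Moreover $TX-T\fg=(TY-T\fm)+(1-z^2)\,\fg/\fp$. Therefore
\[
I_G(\Fc_y(X,E))=I_M(\Fc_y(Y,E)\otimes D_y),\qquad
D_y=\frac{\Lambda_1(\fn)}{\Lambda_1(z^2\fn)}\cdot
\frac{\Lambda_y(\fg/\fp)}{\Lambda_y(z^2\,\fg/\fp)} .
\]
The first denominator is expanded in symmetric powers of $\fn^*$, and the second in
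symmetric powers of $\fg/\fp\cong\fn^*$. Their $A_M$-weights lie in the same open
half space. So the part $D_y'$ of weight $\beta^{-1}$ is a finite sum, and it is
the only part that contributes to $I_M$.

Apply Lemma \ref{lem:loc} to each coefficient on both sides, and sum at $y=1$ by
Lemma \ref{lem:euler}. The signs for $G$ and $M$ agree, because
$\fg/\fm=\fn\oplus\fn^*$. We get
\[
\int\Ind\Psi\,d\kappa_G=\int\Psi\cdot v^{\dim\fg/\fm}D'_1(\xi)\,d\kappa_M .
\]
The series $v^{\dim\fg/\fm}D_1(\xi)$ is the expansion of $\gamma^G_M$ which
converges on the $a_0$-translates of tempered parameters. Since $\kappa_M$ is
invariant under the compact form of $A_M$, the right side of the theorem picks out
its term of weight $\beta^{-1}$.
\end{proof}

\section{Representations of unipotent reduction. The supercuspidal case}
\label{sec:uni}
\subsection{Unipotent types and Lusztig's classification}\label{sec:types}
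This subsection contains only quoted results. A unipotent type $t=(\Pbb,\delta)$
consists of a parahoric subgroup and a cuspidal unipotent representation of
$\overline\Pbb$. It determines a Levi subgroup $M$ in which $\Pbb\cap M$ is a
maximal parahoric subgroup with the same reductive quotient. A superscript $\Pbb$
denotes a stabiliser. For the following see \cite[\S1]{Lus3}, \cite[\S3]{Sol1},
\cite[\S7]{Sol2} and \cite{BHK}.

The Hecke algebra of $t$ is $\Hc_t=\Hc^a_t\rtimes\Omega_G^\Pbb$. Here $\Hc_t^a$ is
the Hecke algebra of an affine Coxeter group, has parameters greater than $1$, and
depends only on $G_{ad}$. Pull-back of representations along $G\to G_{ad}$
corresponds to pull-back along the evident map of Hecke algebras. The trace $\tau$
vanishes on the standard basis, except that
\[
\tau(1)=d_t:=\deg\delta/\Vol(\Pbb).
\]
The tempered representations containing $t$ correspond to the tempered
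$\Hc_t$-modules, and $\nu_{Pl}$ corresponds to the measure that decomposes $\tau$.

The Bernstein subalgebra is $\C[X_t]=\C[T_t]$, where $X_t=\Omega_M^\Pbb$. We
identify $T_t$, a quotient of $\Xw(M)$, with the set of supercuspidal
representations of $M$ that contain $\delta$. There is a reduced root system
$R_t\subset X_t$, with Weyl group $W_t$, such that $X_t/\mathbb ZR_t=\Omega_G^\Pbb$
and $Z(\Hc_t)=\C[T_t]^{W_t}$. The Bernstein parameters satisfy
$q_\alpha^+>(q_\alpha^-)^{\pm1}>0$. Put
\[
\mu_t=\prod_{\alpha>0}\frac1{q^+_\alpha q^-_\alpha}\ \prod_{\alpha\in R_t}
\frac{1-\alpha^{-2}}{(1+\alpha^{-1}/q^-_\alpha)(1-\alpha^{-1}/q^+_\alpha)} .
\]
Let $d\sigma$ be the Haar probability measure on the unitary part of $T_t$. By
\cite{Opd1}, if all positive roots are sufficiently small at $a_0\in A_M$, then
\begin{equation}\label{eq:trace}
\tau(x)=d_t\int(x\mu_t)(a_0\sigma)\,d\sigma\qquad(x\in\C[T_t]).
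\end{equation}
We choose $P^\vee$ so that the positive roots are positive multiples of weights of
$A_M$ on $\fg/\fp$.

Suppose that $G$ is adjoint, or is a Levi subgroup of an adjoint group. Then the
centralisers $G^\vee_s$ are connected, and an enhancement of $\varphi$ is an
irreducible representation of $\pi_0S_\varphi$ on which $Z(G^\vee)^\theta$ acts by
the Kottwitz character of $G$. The classification is due to Lusztig
\cite{Lus3,Lus4} and rests on \cite{Lus1,Lus2,Lus5}. We use the formulation of
\cite{AMS,Sol1}, which includes the twist by the Iwahori--Matsumoto involution.

\begin{thm}[Lusztig]\label{thm:lus}
For such $G$ there is an $\Xw(G)$-equivariant bijection
$(\varphi,\rho)\mapsto\pi_{\varphi,\rho}$ from enhanced parameters to irreducible
representations of unipotent reduction. Tempered parameters correspond to tempered
representations, and among these the discrete ones correspond to the
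representations that are square integrable modulo the centre. For each type $t$:
\begin{enumerate}
\item[(L1)] There is an $\Xw(M)$-equivariant injection
$\sigma\mapsto(\varphi_\sigma,\rho_\sigma)$ of $T_t$ into the enhanced parameters
of $M$, taking unitary points to tempered parameters. Its image is the orbit of the
cuspidal enhanced parameter of $M_{ad}$ attached to $\delta$ by the tables in
\S\ref{sec:cusp}. Each element of $W_t$ is induced by an element of
$N_{G^\vee}({}^LM)$. For the Iwahori type of a quasi-split group the injection is
the Langlands correspondence for the torus $M$.
\item[(L2)] Let $\sigma$ be unitary and $\varphi_\sigma=(sv^{h_0},e_0)$. The
\emph{reduction at $\sigma$} of an $\Hc_t$-module is the sum of its generalised
weight spaces at the points $a\sigma$, with $a\in A_M$ positive. It is an
equivalence from the finite dimensional modules whose weights have unitary parts in
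$W_t\sigma$ to the finite dimensional modules with real weights over a graded Hecke
algebra. This algebra is that of the cuspidal datum
$(G_s^\vee,M_s^\vee,e_0,\rho_\sigma)$. Its roots are the indivisible weights
$\alpha$ of $A_M$ on $\fg_s/\fm_s$, and its parameters are $c_\alpha\log v$, where
$c_\alpha-1$ is the size of the largest Jordan block of $e_0$ on $\fg_{s,\alpha}$.
\item[(L3)] Let $\varphi$ be tempered. The reduction at $\sigma$ of
$\bigoplus_\rho\rho\otimes\pi_{\varphi,\rho}$ is zero unless $\varphi$ is conjugate
to some $(sv^h,e)$. In that case it is the standard module: the equivariant
homology of
\[
\{gP^\vee_s\in G_s^\vee/P_s^\vee:\ \Ad(g^{-1})e\in M^\vee_se_0+\fn_s\}
\]
with coefficients in the local system given by $\rho_\sigma$, specialised at $v^h$.
This homology vanishes in odd degrees, and the polynomial subalgebra acts by Chern
classes of line bundles.
\item[(L4)] The same injection defines the classification for every Levi subgroup
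$L\supset M$. If $\varphi$ is a tempered parameter of $L$ and
$S_\varphi\subset L^\vee$, then $\pi_{\varphi,\rho}=i_L^G\pi^L_{\varphi,\rho}$.
\end{enumerate}
\end{thm}
We write $r_\sigma$ for the semisimple element of $\varphi_\sigma$. Types and the
data $(s,e,\rho)$ do not depend on $F$. As in \cite{Opd4}, we treat $v$ as a
variable, and a \emph{constant} is a number independent of $v$.

\subsection{Supercuspidal formal degrees}\label{sec:cusp}
\begin{prop}\label{prop:cusp}
Let $G$ be adjoint, let $\Pbb$ be maximal, and let $(\varphi,\rho)$ be attached to
$t$. Then
\[
d_t/|\Omega_G^\Pbb|=\gamma(\fg)\dim\rho/|S_\varphi| .
\]
\end{prop}
\begin{proof}
Both sides respect products and unramified restriction of scalars, so let $G$ be
absolutely simple. The matching of types with parameters below is Lusztig's
\cite{Lus3,Lus4}, and the degrees of the $\delta$ are in \cite[\S13.7--13.9]{Car}.
What we must compute is $\gamma(\fg)$. Put $\langle m\rangle=v^m-v^{-m}$,
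$[m]=v^m+v^{-m}$ and $[m]!=[1]\cdots[m]$.

\emph{Inner type $A_{n-1}$.} The group is anisotropic, $\varphi$ is principal, and
both sides equal $\langle1\rangle/n\langle n\rangle$.

\emph{Other classical types.} A discrete parameter gives two partitions with
distinct parts. For symplectic and orthogonal $\fg$ they are the Jordan types of
$e$ on the $\pm1$-eigenspaces of $s$ in the standard representation. For unitary
$G$ they are its Jordan types in $\fg_s=\mathfrak{sp}\oplus\mathfrak{so}$. Put
\begin{gather*}
\mathrm o(a)=(2a-1,2a-3,\dots),\quad \mathrm{sp}(a)=(2a,2a-2,\dots),\quad
\mathrm{spin}(a)=(2a-1,2a-5,\dots),\\
P(N)=\prod_{0<m<N}[m]^{N-m},\quad P_2(N)=\prod_{0<m<N}[2m]^{N-m},\quad
Q(k)=\prod_{0<m\le k}[2m-1]^{k+1-m}.
\end{gather*}
Let $X_N$ be a finite classical group of rank $\lfloor N^2/4\rfloor$ having a
cuspidal unipotent character, of type $B$ or $C$ for odd $N$ and of type $D$ or
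${}^2D$ for even $N$. Let $Y_k$ be the unitary group in $k(k+1)/2$ variables. The
quotient $\deg\delta/\Vol$ is $2^{-\lfloor(N-1)/2\rfloor}/P(N)$ for $X_N$ with
$N>0$, and $1/Q(k)$ for $Y_k$. The cases are as follows, with $\overline\Pbb$ given
up to isogeny.
{\footnotesize
\[
\begin{array}{c|c|c|c|c}
\text{partitions}&\overline\Pbb&|\Omega^\Pbb_G|&\dim\rho/|S_\varphi|&\gamma(\fg)\\ \hline
\mathrm{sp}(a),\mathrm{sp}(b)&X_{a+b+1}\times X_{a-b}&2\ (1\text{ if }a=b)&2^{-a-b}&
2^b/(P(a+b+1)P(a-b))\\
\mathrm o(a),\mathrm o(b)&X_{a+b}\times X_{a-b}&u\ (2u\text{ if }a-b>0\text{ is even})&
2^{1-a-b}/u&2^b/(P(a+b)P(a-b))\\
\mathrm{spin}(a),\mathrm{spin}(b)&Y_k\times X_l(q^2)&2^{\max(1,n)}\ (\text{halved if }l=0)&
2^{-(p+p'+n)/2}&2^{(p+p'-l)/2}/(Q(k)P_2(l))\\
\mathrm{sp}(a),\mathrm o(b)&(Y_k\times Y_l)/U_1&u&2^{1-a-b}/u&2^{a+b-1}[1]/(Q(k)Q(l))
\end{array}
\]}%
Here $a\ge b$ in the first three rows; $u=2$ if $b=0$ and $u=1$ otherwise. In the
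third row $\{2k+1,2l\}=\{a+b+1,a-b\}$, the numbers of parts are
$p=\lceil a/2\rceil$ and $p'=\lceil b/2\rceil$, and $n$ of these two numbers are
even. In the fourth row $\{2k+1,2l+1\}=\{2a+2b+1,|2a-2b+1|\}$. Given the last
column, the proposition follows by comparing powers of $2$.

We verify the last column. By \eqref{eq:gamma}, $V_x\otimes V_y$ contributes
$\langle\frac{|x-y|}2\rangle/\langle\frac{x+y}2\rangle$ if $s$ acts by $1$, and
$[\frac{|x-y|}2]/[\frac{x+y}2]$ if $s$ acts by $-1$. Two copies with eigenvalues
$\pm i$ contribute $[|x-y|]/[x+y]$. The orthogonal or symplectic algebra of $V_x$
contributes $\prod_{1\le j\le x/2}\langle2j-1\rangle/\langle2j\rangle$. Split $\fg$
into two diagonal blocks and an off-diagonal block. Since
$\langle2j\rangle=\langle j\rangle[j]$, adjoining the largest part of
$\mathrm o(a)$, $\mathrm{sp}(a)$ or $\mathrm{spin}(a)$ multiplies $1/\gamma$ of a
diagonal block by $([a-1]!)^2$, $[a]![a-1]!$ or $[a-1]!$ respectively. Hence
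$1/\gamma$ of the block is
\[
P(a)^2,\qquad P(a)P(a+1),\qquad Q(\lfloor a/2\rfloor)P_2(\lceil a/2\rceil).
\]
In the unitary case we use $\mathfrak{gl}$ in place of $\fg$, which multiplies
$\gamma$ by $2/[1]$. A diagonal block then also contains the complementary
symmetric or exterior square, with eigenvalue $-1$. The same induction gives
$2^{-a}Q(a)^2$ for $\mathrm{sp}(a)$ and $2^{-b}Q(b)Q(b-1)$ for $\mathrm o(b)$. The
off-diagonal eigenvalues are $\pm i$.

In the off-diagonal block each common part of the two partitions gives a factor
$[0]=2$. This accounts for the powers of $2$. To collect the other factors, encode
$\prod_{m>0}[m]^{c_m}$ by $\sum 2c_mC_{2m}$ modulo constants, where
$C_m=\cos m\phi$. The codes of $P(N)$, $P_2(N)$ and $Q(k)$ are
\[
\frac{1-C_{2N}}{2\sin^2\phi},\qquad\frac{1-C_{4N}}{2\sin^22\phi},\qquad
\frac{C_2-C_{4k+2}}{2\sin^22\phi}.
\]
The code of $1/\gamma$ of the off-diagonal block is
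$-(\sum_x2\sin x\phi)(\sum_y2\sin y\phi)$, with $2\phi$ for $\phi$ in the unitary
case. For $\mathrm o(a)$, $\mathrm{sp}(a)$, $\mathrm{spin}(a)$ such a sum equals
$(1-C_{2a})/\sin\phi$, $(C_1-C_{2a+1})/\sin\phi$, $(C_1-C_{2a+1})/\sin2\phi$.
Adding the three blocks gives, in the four rows,
\[
\frac{1-C_{2a+1}C_{2b+1}}{\sin^2\phi},\quad\frac{1-C_{2a}C_{2b}}{\sin^2\phi},\quad
\frac{C_1^2-C_{2a+1}C_{2b+1}}{\sin^22\phi},\quad
\frac{C_2-C_{4a+2}C_{4b}}{\sin^22\phi}.
\]
By $2C_xC_y=C_{x+y}+C_{x-y}$ these are the codes of the stated denominators.

\emph{Exceptional types.} Here $\dim\rho=1$, and $e$ lies in the smallest
distinguished orbit of $\fg_s$. A prime marks a non-split inner form. The order of
$\Omega_G^\Pbb$ is $3$ for $E_6'$, $2$ for $E_7'$, and $1$ otherwise. Let $\Phi_d$
be the $d$-th cyclotomic polynomial in $q$, divided by $v^{\deg\Phi_d}$, and let
$\zeta_d$ be any primitive $d$-th root of unity. The last column of the table is
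$|\Omega_G^\Pbb|/(|S_\varphi|d_t)$, read off from \cite{Car}. We must show that it
is $1/\gamma(\fg)$.
{\small
\[
\begin{array}{c|c|c|c|c|l}
G&\delta&\fg_s&s&|S_\varphi|&\\ \hline
G_2&G_2[1]&G_2&1^3&6&\Phi_2^2\Phi_3\\
&G_2[-1]&2A_1&21&2&\Phi_2^2\Phi_6\\
&G_2[\zeta_3]&A_2&3&3&\Phi_3\Phi_6\\ \hline
F_4&F_4^{II}[1]&F_4&1^4&24&\Phi_2^4\Phi_3^2\Phi_4^2\\
&F_4[-1]&C_3A_1&21^2&4&\Phi_2^4\Phi_6^2\Phi_8\\
&F_4^{I}[1]&B_4&2^2&8&\Phi_2^4\Phi_4^2\Phi_6^2\\
&F_4[\zeta_3]&2A_2&31&3&\Phi_3^2\Phi_6^2\Phi_{12}\\
&F_4[\zeta_4]&A_3A_1&4&4&\Phi_4^2\Phi_8\Phi_{12}\\ \hline
E_6'&{}^3D_4[1]&E_6&1^2&6&\Phi_2^2\Phi_3^3\Phi_6^2\\
&{}^3D_4[-1]&A_5A_1&2&6&\Phi_2^2\Phi_3\Phi_6^2\Phi_{12}\\ \hline
E_7'&{}^2E_6[1]&E_7&1^3&12&\Phi_2^7\Phi_3^2\Phi_4^2\Phi_6^3\\
&{}^2E_6[\zeta_3]&A_5A_2&3&6&\Phi_2\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}\\ \hline
E_8&E_8^{II}[1]&E_8&1^5&120&\Phi_2^8\Phi_3^4\Phi_4^4\Phi_5^2\Phi_6^4\\
&E_8[-1]&E_7A_1&21^3&12&\Phi_2^8\Phi_3^2\Phi_6^4\Phi_8^2\Phi_{10}^2\Phi_{12}\\
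&E_8^{I}[1]&D_8&2^21&8&\Phi_2^8\Phi_4^4\Phi_6^4\Phi_{10}^2\Phi_{12}^2\\
&E_8[\zeta_3]&E_6A_2&31^2&6&\Phi_2^2\Phi_3^4\Phi_6^4\Phi_{12}^2\Phi_{15}\Phi_{18}\\
&E_8[\zeta_4]&D_5A_3&41&4&\Phi_4^4\Phi_8^2\Phi_{12}^2\Phi_{20}\Phi_{24}\\
&E_8[\zeta_5]&2A_4&5&5&\Phi_5^2\Phi_{10}^2\Phi_{15}\Phi_{20}\Phi_{30}\\
&E_8[\zeta_6]&A_5A_2A_1&32&6&\Phi_2^2\Phi_3^2\Phi_6^4\Phi_{12}\Phi_{18}\Phi_{24}\Phi_{30}\\ \hline
E_6&E_6[\zeta_3]&3A_2&&9&\frac13\Phi_3^3\Phi_6^2\Phi_9\Phi_{12}\\
E_7&E_7[\pm\sqrt{-q}]&A_3A_3A_1&&8&\frac14\Phi_2^7\Phi_6^3\Phi_{10}\Phi_{14}\Phi_{18}\\
{}^2E_6&{}^2E_6[1]&F_4&&24&\frac14\Phi_2^6\Phi_3^2\Phi_4^2\Phi_6^3\\
&{}^2E_6[\zeta_3]&2A_2&&3&\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}\\
{}^3D_4&{}^3D_4[1]&G_2&&6&\frac13\Phi_2^2\Phi_3^2\Phi_6^2\\
&{}^3D_4[-1]&2A_1&&2&\Phi_2^2\Phi_6^2\Phi_{12}
\end{array}
\]}%
In the first five blocks $e$ is distinguished in $\fg$, and the centraliser of the
triple is a symmetric group modulo the centre. The column $s$ gives the cycle type.
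The multiplicity spaces of the $V_a$ in $\fg$ are the following representations.
{\small
\[
\begin{array}{c|c|c|c|c|c}
&V_3&V_5&V_7&V_9&V_{11}\\ \hline
G_2(a_1)&(3)+(21)&(1^3)&&&\\
F_4(a_3)&(4)+(31)+(2^2)&(21^2)+(1^4)&(2^2)&&\\
E_6(a_3)&2(2)+(1^2)&(2)+2(1^2)&(2)+(1^2)&(2)+(1^2)&(2)+(1^2)\\
E_7(a_5)&2(3)+2(21)&(21)+2(1^3)&(3)+2(21)&(21)+(1^3)&(3)+(21)\\
E_8(a_7)&(5)+(41)+(32)&(31^2)+(21^3)&(32)+(2^21)&(31^2)&(41)
\end{array}
\]}%
Indeed, a representation of a symmetric group is determined by the dimensions of
the fixed spaces of its elements, and these are the numbers of Jordan blocks of $e$
on the algebras $\fg_s$. (For a transposition in $E_7$ the algebra is $D_6A_1$,
with partition $(7,5)$.)

For the last six rows we list eigenspaces of $s$, one from each complex conjugate
pair. For $E_6$ the complement of $\fg_s$ is given by
$\zeta_3\otimes V_3^{\otimes3}$. For $E_7$ it is given by
$(-1)\otimes(V_5+V_1)^{\otimes2}$ and $\zeta_4\otimes V_4^{\otimes2}\otimes V_2$.
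For ${}^2E_6$ and ${}^3D_4$ the subalgebra $\fg^\theta$ contributes as in the row
of $F_4$ or $G_2$ with the same $\fg_s$. Its complement is given in the four rows
by
\begin{gather*}
(-1)\otimes(2V_1+3V_3+3V_5);\qquad
(-1)\otimes(V_3+V_5),\ \ \zeta_6\otimes V_3^{\otimes2};\\
\zeta_3\otimes(V_1+2V_3);\qquad \zeta_3\otimes V_3,\ \ \zeta_6\otimes V_2^{\otimes2}.
\end{gather*}
Substituting these decompositions in \eqref{eq:gamma} gives the last column.
\end{proof}

\subsection{Recovering a cuspidal parameter from its $\gamma$-factor}
\begin{prop}\label{prop:unique}
Let $G$ be absolutely simple and adjoint, and let $\varphi$ be as in Proposition
\ref{prop:cusp}. If $\varphi'$ is discrete and its factor $\gamma(\fg)$ is a
constant multiple of that of $\varphi$, then $\varphi'\in\Xw(G)\varphi$.
\end{prop}
\begin{proof}
In inner type $A$ there is only one orbit of discrete parameters, so we exclude
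this type. Let $s',e'$ be the data of $\varphi'$. Then $\fg_{s'}$ is semisimple and
$e'$ is distinguished in it.

\emph{The semisimple element.} Expanding \eqref{eq:gamma} at $v=1$, a summand
$\epsilon\otimes V_a$ contributes to the quadratic term in proportion to
$(\frac{a+1}2)^2-(\frac{a-1}2)^2=a$. So that term depends on $s$ alone:
\[
\log\gamma(\fg)=\text{const}-\tfrac16J(s)(\log v)^2+\cdots,\qquad
J(s)=\dim\fg_s+\sum_{\epsilon\neq1}\frac{12\dim\ker(s-\epsilon)}{|1-\epsilon|^2}.
\]
Thus $J(s')=J(s)$. We claim that $J$ separates the classes with semisimple
centraliser, modulo $Z(G^\vee)$. For symplectic or orthogonal $\fg$, with
eigenspaces of dimensions $N_\pm$ in the standard representation,
$J=\dim\fg+2N_+N_-$. In the unitary case, with
$\fg_s=\mathfrak{sp}_i\oplus\mathfrak{so}_j$, we find
$J=4(i+j)^2-3-m(2m-1)$ with $m=j-i$, and $m(2m-1)$ determines the integer $m$. In
the exceptional types the classes come from the vertices of the Kac diagram
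\cite{Re2}. Eigenvalues of order $1,\dots,6$ have average weights $1,3,4,6,6,12$,
and $J$ takes the following values.
{\small
\[
\begin{array}{c|l}
G_2&G_2:14,\ \ 2A_1:30,\ \ A_2:32\\
F_4&F_4:52,\ \ B_4:84,\ \ C_3A_1:108,\ \ 2A_2:160,\ \ A_3A_1:168\\
E_6&E_6:78,\ \ A_5A_1:158,\ \ 3A_2:240\\
E_7&E_7:133,\ \ D_6A_1:261,\ \ A_7:273,\ \ A_5A_2:403,\ \ A_3A_3A_1:525\\
E_8&E_8:248,\ \ E_7A_1:472,\ \ D_8:504,\ \ E_6A_2:734,\ \ A_8:752,\\
&A_7A_1:948,\ \ D_5A_3:1008,\ \ 2A_4:1248,\ \ A_5A_2A_1:1390\\
{}^2E_6&F_4:130,\ \ C_4:162,\ \ B_3A_1:282,\ \ A_3A_1:318,\ \ 2A_2:400\\
{}^3D_4&G_2:70,\ \ A_2:88,\ \ 2A_1:150
\end{array}
\]}%
This proves the claim. So we may assume that $s'=s$.

\emph{The nilpotent element, outside the spin family.} Here $e$ lies in the closure
of every distinguished orbit of $\fg_s$. For exceptional factors this is visible in
the closure diagrams \cite[\S13.4]{Car}. If $\lambda$ is $\mathrm o(a)$ or
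$\mathrm{sp}(a)$ and $\lambda'$ is a distinguished partition of the same kind and
size, then $\lambda'_i-\lambda_i$ is non-increasing while $\lambda'_i>0$ and is
non-positive afterwards. So $\lambda'$ dominates $\lambda$.

By \eqref{eq:gamma} the degree of $\gamma(\fg)$ in $v$ is $-\dim\fg^e$. Hence
$G^\vee e$ and $G^\vee e'$ have the same dimension, and therefore coincide. Since
$[\fg,e]\cap\fg_s=[\fg_s,e]$, the orbit $G_s^\vee e$ is open in
$G^\vee e\cap\fg_s$. It lies in the closure of $G^\vee_se'$, so the two orbits are
equal.

\emph{The spin family.} Let $\varphi$ have partitions $\mathrm{spin}(a)$,
$\mathrm{spin}(b)$. Then $\varphi'$ has partitions $\lambda_\pm$ of the same sizes,
with distinct odd parts. Let $d\geq3$ be odd. No $[m]$ vanishes at $q=\zeta_d$. So
the $\gamma$-factors have order zero there, and the off-diagonal block does not
contribute to this order.

Let $n_j$ count the parts of $\lambda_+$ that are congruent to $j$ modulo $2d$. A
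pair of parts $x\neq y$ contributes $1$ if $x\equiv y$, and $-1$ if $x\equiv-y$.
A single part contributes $1$ if it is congruent to $-j$ with $0<j<d$. So the order
of the block of $\lambda_+$ is
\[
\sum_{0<j<d}\left(\binom{n_j}2+\binom{n_{-j}}2-n_jn_{-j}+n_{-j}\right)
=\sum_{0<j<d}\frac{(n_j-n_{-j})(n_j-n_{-j}-1)}2 .
\]
All terms on the right, and those for $\lambda_-$, are non-negative. Hence all
vanish.

Let $2a'-1$ be the largest part of $\lambda_+$, with $a'=0$ if $\lambda_+$ is
empty. If a part $y$ of $\mathrm{spin}(a')$ were missing from $\lambda_+$, then
$2d=2a'-1+y$ would give $n_y-n_{-y}=-1$. So
$\lambda_+\supset\mathrm{spin}(a')$. Comparing sizes, $a'\le a$, with equality only
if $\lambda_+=\mathrm{spin}(a)$. Likewise $b'\le b$. Finally, $\Phi_{2(a+b-1)}$
occurs in the $\gamma$-factor of $\varphi$, while no $\Phi_m$ with $m>2(a'+b'-1)$
occurs in that of $\varphi'$. Thus $a'=a$ and $b'=b$.
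\end{proof}

\section{The Plancherel formula for unipotent Hecke algebras. Main result}
In \S\ref{sec:weights} and \S\ref{sec:planch}, $G$ is adjoint or a Levi subgroup of
an adjoint group, and $t$ is a unipotent type.

\subsection{Weights and the $\mu$-function}\label{sec:weights}
For $x\in\C[T_t]$ define a function on the parameters of $M$ by
\[
\Psi_x(\varphi)=\sum_{\sigma\in T_t:\ \varphi_\sigma=\varphi}\dim\rho_\sigma\;x(\sigma).
\]
It is regular. Indeed, for a discrete parameter $(sv^h,e)$ of $M$, the classes of
the elements of $A_Ms$ form a connected component of the variety of semisimple
classes in $C_e$, and this component is a finite quotient of $A_M$.

\begin{lemma}\label{lem:weights}
For tempered $\varphi$ we have
$\sum_\rho\dim\rho\,\tr\pi_{\varphi,\rho}(x)=(\Ind\Psi_x)(\varphi)$.
\end{lemma}
\begin{proof}
Let $\sigma$ and $s$ be as in (L2), and let $a\in A_M$ be positive. We must show
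that the weight $a\sigma$ has multiplicity $\dim\rho_\sigma\cdot\chi(Z)$ on the
left, where $Z=\{gP^\vee\in\Pc_\varphi:\varphi_g=\varphi_{a\sigma}\}$. If the
compact part of $\varphi$ is not conjugate to $s$, both numbers are zero. So let
$\varphi=(sv^h,e)$. For $gP^\vee\in Z$ the element $g^{-1}sg$ is
$P^\vee$-conjugate to $s$, so we may take $g\in G^\vee_s$. Thus $Z$ is the part of
the $v^h$-fixed locus of the variety in (L3) on which the central component of
$g^{-1}v^hg$ is $a$. By the localisation theorem, the generalised weight space is
the homology of $Z$ with coefficients in a local system of rank $\dim\rho_\sigma$.
It vanishes in odd degrees, so its dimension is $\dim\rho_\sigma\cdot\chi(Z)$.
\end{proof}

\begin{lemma}[Evens--Mirkovi\'c]\label{lem:indep}
The irreducible characters of $\Hc_t$ are linearly independent on $\C[T_t]$.
\end{lemma}
\begin{proof}
By (L2) it suffices to treat modules with real weights over a graded Hecke algebra
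with nonzero real parameters. We may assume that the roots span, and we use
induction on the rank. For a weight $\lambda$, let $\lambda^+$ be the nearest point
of the closed dominant chamber. By the Langlands classification \cite{KR}, an
irreducible module is determined by a dominant $\nu$ and an irreducible module $U$
of the parabolic subalgebra attached to $\nu$. Its weights satisfy
$|\lambda^+|\le|\nu|$. Those with equality are the weights of $U$, with the same
multiplicities, and have $\lambda^+=\nu$.

Suppose there is a nontrivial relation, and choose a module in it with $|\nu|$
maximal. If $\nu\ne0$, the weights with $\lambda^+=\nu$ give a nontrivial relation
in smaller rank, which is impossible. So all modules in the relation are tempered.
The Iwahori--Matsumoto involution negates weights, so the same holds for their
images. Hence all their weights are zero. But the principal series at zero is
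irreducible by Kato's criterion \cite{KR}, so there is only one such module.
\end{proof}

\begin{prop}\label{prop:mu}
$\mu_t(\sigma)=\gamma^G_M(r_\sigma)$ on $T_t$.
\end{prop}
\begin{proof}
Both sides tend to $1$ at infinity in a generic direction, so it suffices to
compare divisors. These are sums of cosets of subtori of codimension one. The
multiplicity of such a coset can be read off on the set of positive translates
$a\sigma$ of a generic point $\sigma$ of its unitary part. Use the notation of (L2)
for this $\sigma$. Either $\fg_s=\fm_s$, and neither side has a zero or pole on the
set, or $\fm_s$ is a maximal Levi subalgebra of $\fg_s$.

In the second case write $\alpha(a)=q^\lambda$ and $c=c_\alpha$. By the definition
of the reduction \cite{Lus2} and by (L2), the divisor of $\mu_t$ for real $\lambda$
is that of $\lambda^2/(\lambda^2-c^2/4)$. Up to common factors, there are four
maximal Levi subalgebras with a cuspidal local system \cite[2.13]{Lus1}:
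\[
\begin{array}{c|c|c}
&\fg_{s,\alpha}&\fg_{s,2\alpha}\\ \hline
\mathfrak{sl}_n\oplus\mathfrak{sl}_n\subset\mathfrak{sl}_{2n}&V_n\otimes V_n&0\\
\mathfrak{so}_N\subset\mathfrak{so}_{N+2}&V_{2n-1}+V_{2n-3}+\cdots&0\\
\mathfrak{sp}_N\subset\mathfrak{sp}_{N+2}&V_{2n}+V_{2n-2}+\cdots&V_1\\
\mathfrak{sl}_2\oplus\mathfrak{so}_N\subset\mathfrak{so}_{N+4}&
V_2\otimes(V_{2n-1}+V_{2n-5}+\cdots)&V_1
\end{array}
\]
In each case $\fg_{s,\alpha}=V_{c-1}+V_{c-3}+\cdots$, and $\fg_{s,2\alpha}\neq0$
exactly when $c$ is odd. Only $\fg_s/\fm_s$ contributes zeros or poles of
\eqref{eq:rel} at real $\lambda$. A summand $V_b\subset\fg_{s,j\alpha}$ and its
dual contribute the divisor of
$((2j\lambda)^2-(b-1)^2)/((2j\lambda)^2-(b+1)^2)$. The product telescopes to a
multiple of $\lambda^2/(\lambda^2-c^2/4)$.
\end{proof}

\subsection{The decomposition of $\tau$}\label{sec:planch}
Let $\Delta_G=\prod|v-\epsilon v^{-1}|$, the product being over the eigenvalues of
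$\theta$ on the centre of $\fg$. Isogenous connected groups over a finite field
have the same order. So for any reductive $G$, a parahoric subgroup has $\Delta_G$
times the volume of the corresponding subgroup of $G_{ad}$.

\begin{thm}\label{thm:planch}
On the representations of unipotent reduction,
\[
\nu_{Pl}=\int\sum_\rho\dim\rho\cdot[\pi_{\varphi,\rho}]\ d\kappa_G(\varphi),
\]
where $[\pi]$ is the unit mass at $\pi$.
\end{thm}
\begin{proof}
Let $\nu'$ be the right side, and fix $t$. The functional
$x\mapsto\int\Psi_x\,d\kappa_M$ is a measure on the unitary part of $T_t$. It is
invariant under translation by (L1), so it equals $m\,d\sigma$ for some $m$.

We claim that $m=d_t$. The centre of $M$ is an induced torus, so
$M^\vee_{der}=(M_{ad})^\vee$ and $A_M$ maps onto $(M^\vee/M^\vee_{der})^\theta$.
Hence the enhanced parameters of $M_{ad}$ embed in those of $M$, and $\Psi_1$
restricts to the corresponding function for $M_{ad}$. The set $K_e$ for $M$ is the
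product of the compact form of $Z(M^\vee)^\circ$, under which $\Psi_1$ is
invariant, and the set $K_e$ for $M_{ad}$. The two functions $\Gamma$ differ by the
factor $\Delta_M$. So Lemma \ref{lem:density} for $M_{ad}$ gives
\[
m=\Delta_M^{-1}\,|\Omega^\Pbb_{M_{ad}}|\,\gamma(\fm_{der})\dim\rho/|S_\varphi|,
\]
with $(\varphi,\rho)$ the cuspidal parameter of $M_{ad}$. This is $d_t$ by
Proposition \ref{prop:cusp}.

Now Lemma \ref{lem:weights}, Theorem \ref{thm:ind}, Proposition \ref{prop:mu} and
\eqref{eq:trace} give, for all $x\in\C[T_t]$,
\[
\int\tr\pi(x)\,d\nu'=\int\Ind\Psi_x\,d\kappa_G
=d_t\int(x\mu_t)(a_0\sigma)\,d\sigma=\tau(x)=\int\tr\pi(x)\,d\nu_{Pl}.
\]
We may multiply $x$ by any element of the centre. The centre is stable under $*$
and separates the points of the compact set of tempered central characters. By
Stone--Weierstrass, $\tr\pi(x)\,d(\nu'-\nu_{Pl})$ therefore pushes forward to zero
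on that set, for each $x\in X_t$. Disintegrate $\nu'-\nu_{Pl}$ over the central
characters. The fibres are finite, and on almost every fibre we obtain a
combination of irreducible characters that vanishes on $\C[T_t]$. It is zero by
Lemma \ref{lem:indep}.
\end{proof}

\subsection{Main Theorem}
Now $G$ is any connected reductive group that splits over an unramified extension.
Let $\hat G^{temp}_{uni}$ be its set of irreducible tempered representations of
unipotent reduction. Let $\Hc_{uni}=\bigoplus_t\Hc_t$, the sum being over the
conjugacy classes of types. Let $\Hc_\Ibb$ be the Iwahori Hecke algebra of the
quasi-split inner form. Its torus is $T_\Ibb=T^\vee/(1-\theta)T^\vee$, and the
spectrum of its centre is the set of semisimple classes in $G^\vee\theta$
\cite[\S6]{Bo}. We recall two definitions from \cite{Opd4}.

\begin{definition}
A \emph{parameterisation} is a map $\pi\mapsto\varphi_\pi$ from
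$\hat G^{temp}_{uni}$ to the relevant tempered parameters which
\begin{enumerate}
\item[(i)] commutes with twists by unitary elements of $\Xw(G)$;
\item[(ii)] gives the central character as in \cite[10.1]{Bo};
\item[(iii)] respects unitary parabolic induction from Levi subgroups $L$;
\item[(iv)] respects products and restriction of scalars;
\item[(v)] respects pull-back along morphisms with commutative kernel and cokernel;
\item[(vi)] for quasi-split $G$ and Iwahori-spherical $\pi$, has the central
character of the $\Hc_\Ibb$-module as its element $r$.
\end{enumerate}
As in the proof of \cite[Theorem 4.5.1]{Opd4}, the maps for the other groups in
(iii)--(v) may be chosen suitably, and in (iii) the map for $L$ may be twisted on
each type by an element of $\Xw(L)$.
\end{definition}

\begin{definition}
A coset of a subtorus of $T_\Ibb$ is \emph{residual} if the pole order of
$\mu_\Ibb$ along it equals its codimension. A \emph{spectral transfer map}
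$\Hc_t\leadsto\Hc_\Ibb$ sends each component of $T_t$, by a finite morphism of
torsors, onto a residual coset taken modulo the Weyl group of the roots constant on
it. Each element of $W_t$ must be induced by an element of $W_\Ibb$. The function
$d_\Ibb\mu_\Ibb$, with its identically vanishing factors omitted, must pull back to
a nonzero rational multiple of $d_t\mu_t$.
\end{definition}

\begin{lemma}\label{lem:shift}
If $z\in\Xw(M)$ is unitary and $\mu_t(z\sigma)=\mu_t(\sigma)$ on a component of
$T_t$, then $z$ acts on $T_t$ as an element of $\Xw(G)$ does.
\end{lemma}
\begin{proof}
For $\alpha\in R_t$, the outermost polar hypersurface on which $\alpha$ is constant
is $\alpha=q_\alpha^+$. It is preserved by $z$, so $\alpha(z)=1$. Thus $z$ defines
a character of $X_t/\mathbb ZR_t=\Omega^\Pbb_G$, which extends to $\Omega_G$.
\end{proof}

\begin{thm}[{Opdam \cite[Theorem 4.5.1]{Opd4}}]\label{thm:main}\
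\begin{enumerate}
\item[(a)] There is a parameterisation with the following properties.
\begin{enumerate}
\item[(1)] Both conjectures of Hiraga, Ichino and Ikeda hold up to constants
independent of $q$.
\item[(2)] For each $t$ there is a morphism
$\Phi^t_Z:\mathrm{Spec}\,Z(\Hc_t)\to\mathrm{Spec}\,Z(\Hc_\Ibb)$ which sends the
central character of each tempered $\pi$ of type $t$ to the element $r$ of
$\varphi_\pi$.
\end{enumerate}
The morphism $\Phi_Z^t$ comes from an $\Xw(M)$-equivariant spectral transfer map,
which is the identity for the Iwahori type of a quasi-split group.
\item[(b)] Any two parameterisations satisfying (1) and (2) differ by an
automorphism of $\Hc_{uni}$. On each $\Hc_t$ this automorphism can be taken to be
the twist by an element of $\Xw(G)$.
\item[(c)] If $G$ is adjoint, Lusztig's enhanced parameterisation satisfies both
conjectures exactly, and has property (2).
\end{enumerate}
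\end{thm}
\begin{proof}
(c) Theorem \ref{thm:planch}, Lemma \ref{lem:density} and (L4) give \eqref{eq:HII}
with $c_L=1$ for all $L$. If $\sigma$ is a weight of $\pi_{\varphi,\rho}$, then by
Lemma \ref{lem:weights} we have $\varphi_\sigma=\varphi_g$ for some $g$, so
$r_\sigma$ is conjugate to $r$. Thus (2) holds with $\Phi_Z^t(W_t\sigma)=r_\sigma$.

\medskip
(a) \emph{Construction.} Primes will refer to $G'=G_{ad}$, and $j$ will denote the
maps induced by $G\to G'$ on groups, Hecke algebras and parameters. For
$\sigma'\in T_{t'}$ and $\omega\in\Xw(M)$ put
$\varphi_{\omega\cdot j^*\sigma'}=\omega\cdot j\varphi_{\sigma'}$. This is well
defined on $T_t$. By (L1) it suffices to check this for fixed $\sigma'$ and for
$\omega$ trivial on $X_t$. Since $\Omega_M/X_t$ embeds in $\Omega_{M'}/X_{t'}$,
such an $\omega$ comes from a character that fixes $\sigma'$, and hence fixes
$\varphi_{\sigma'}$. Since $\Omega_M$ embeds in $\Omega_G\times\Omega_{M'}$, we
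have $T_t=\Xw(G)\cdot j^*T_{t'}$. So the map $\sigma\mapsto\varphi_\sigma$ inherits
from $G'$ its compatibility with $W_t$ and the identity of Proposition
\ref{prop:mu}. Put $\Phi^t_Z(W_t\sigma)=r_\sigma$.

Let $\pi$ be an irreducible tempered $\Hc_t$-module. The kernel of
$\Omega_G^\Pbb\to\Omega_{G'}^\Pbb$ is central in $\Hc_t$. So for some unitary
$\omega\in\Xw(G)$ the module $\omega^{-1}\pi$ factors through $j(\Hc_t)$, which has
finite index in $\Hc_{t'}$. Inducing, we find a tempered $\pi'$ such that $\pi$ is
a constituent of $\omega\otimes j^*\pi'$. Define
\begin{equation}\label{eq:def}
\varphi_\pi=\omega\cdot j\varphi_{\pi'} .
\end{equation}
This parameter is tempered, and its element $r$ is the image under $\Phi^t_Z$ of
the central character of $\pi$. So it does not depend on the choices, and (2)
holds.

\emph{The density.} Averaging over the unitary $\omega\in\Xw(G)$ projects $\Hc_t$
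onto $\Hc_t^a$. Hence for $x\in\Hc_t$,
\[
\tau(x)=\Delta_G^{-1}\iint\tr(\omega\otimes j^*\pi')(x)\ d\nu_{Pl}(\pi')\,d\omega .
\]
The factor $\Delta_G^{-1}$ is a rational multiple of the contribution of the centre
of $\fg$ to $\gamma(\fg/\fa_L)\,d\pi$. So (c) gives \eqref{eq:HII} up to a rational
factor, built from orders of finite groups, dimensions of enhancements, and
multiplicities in $j^*\pi'$. None of these depends on $q$. For the multiplicities,
this is because Clifford theory reads them off from the twisting action of
$\Xw(G')$ on modules. The graded algebras in (L2) for different $v$ are identified
by rescaling their polynomial parts, and this respects that action and the standard
modules. This proves (1).

\emph{Conditions (i)--(vi).} Conditions (i), (iv) and (v) are immediate from
\eqref{eq:def}; for (v) one uses the same map on the common adjoint group.
Condition (ii) holds because the centre acts through $\omega$, and parameters that
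come from $G'$ give the trivial central character. Condition (vi) follows from
(L1).

For (iii), repeat the construction for $L\to L/Z(G)$ with the same maps
$\sigma\mapsto\varphi_\sigma$, as (L4) allows. Induction preserves cuspidal
supports. So the constituents of $i_L^G\pi$ have the same $r$, and hence the same
parameter, as $\pi$. Conversely, every tempered representation occurs in one
induced from a discrete series of some $L_0$, and ${}^LL_0$ is then a minimal Levi
subgroup containing its parameter. These are all conjugate \cite[3.6]{Bo}, so by
induction in stages the whole packet arises from $L$. Finally, the map on $T_t$
used here and the one built from $L_{ad}$ have the same image by (L1), and both
satisfy Proposition \ref{prop:mu} for $L$. By Lemma \ref{lem:shift} they differ by
an element of $\Xw(L)$.

\emph{The spectral transfer map.} The map $\sigma\mapsto r_\sigma$ sends a
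component of $T_t$, with finite fibres, onto a coset $A_Mr\subset T_\Ibb$ taken
modulo the Weyl group of $M$. It is $\Xw(M)$-equivariant and compatible with $W_t$,
and it is the identity in the Iwahori case. By Proposition \ref{prop:mu} for the
Iwahori type,
\[
d_\Ibb\mu_\Ibb(r)=v^{-\dim\fg}\det(1-r\mid\fg/\ft)\,/\,\det(1-q^{-1}r\mid\fg).
\]
On the coset, the factors from $\fg/\fm$ give $\gamma^G_M=\mu_t$. Insert the
constant factors from $\ft$ in the numerator; $\dim\ft^\theta$ of them vanish. The
factors from $\fm$ then cancel along the $\mathfrak{sl}_2$-strings, as after
\eqref{eq:rel}. Since $\varphi_\sigma$ is discrete, the only vanishing factors left
are the numerators from $\fa_M$. So the pole order is $\dim\ft^\theta-\dim A_M$,
and the coset is residual. The remaining factors give a rational multiple of
$\gamma(\fm_{der})/\Delta_M$, which is a rational multiple of $d_t$ by Proposition
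\ref{prop:cusp}.

\medskip
(b) Let $\tilde\varphi$ be a parameterisation satisfying (1) and (2), and let
$\varphi$ be the one just constructed. It suffices to find, for each $t$, an
element $\omega_t\in\Xw(G)$ such that $\tilde\varphi=\omega_t\varphi$ on the
representations $i_M^G\sigma$ with $\sigma\in T_t$ unitary and generic. Their
central characters are Zariski dense, so by (2) the equality then holds for all
tempered representations of type $t$. The twists by the $\omega_t$ form the
required automorphism.

By (1), $\tilde\varphi$ and $\varphi$ give proportional $\gamma$-factors in
\eqref{eq:HII}. By (i) and (v), $\tilde\varphi$ arises by \eqref{eq:def} from a
parameterisation of $G_{ad}$, which inherits this proportionality. By (iv) the
latter is a product over the simple factors. Take in each factor a representation
whose parameter under $\varphi$ is principal. The degree $-\dim\fg^e$ of
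$\gamma(\fg)$ is maximal only for regular $e$, so $\tilde\varphi$ also gives a
twist of the principal parameter in every factor. Varying one factor at a time now
shows that the proportionality holds in each factor. So we may assume that $G$ is
absolutely simple and adjoint.

By (iii), and (i) for $M$, the parameter of $i_M^G\sigma$ under $\tilde\varphi$ is
a parameter $\tilde\varphi_\sigma$ of $M$ that depends equivariantly on $\sigma$.
The proportionality reads
\[
\gamma(\fm/\fa_M)(\tilde\varphi_\sigma)\ \gamma^G_M(a\tilde r_\sigma)
=c\,\gamma(\fm/\fa_M)(\varphi_\sigma)\ \gamma^G_M(ar_\sigma),
\]
first for compact $a\in A_M$, and then as rational functions of $a$. In particular
$\tilde\varphi_\sigma$ is discrete. Letting $a$ go to infinity shows that the first
factors are proportional and that the second factors are equal.

A Levi subgroup of an absolutely simple group has at most one $F$-simple factor
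that is not a restriction of scalars of a group of inner type $A$, and that factor
is absolutely simple. On the other factors the discrete parameter is unique up to
twist. So Proposition \ref{prop:unique} gives
$\tilde\varphi_\sigma=z\varphi_\sigma=\varphi_{z\sigma}$ with $z\in\Xw(M)$ unitary,
and by equivariance the same $z$ serves for all $\sigma$. By Proposition
\ref{prop:mu}, the equality of the second factors says that $z$ preserves $\mu_t$.
Lemma \ref{lem:shift} now provides $\omega_t$.
\end{proof}

\begin{thebibliography}{FOS2}
\bibitem[AMS]{AMS} Aubert, A.-M., Moussaoui, A., Solleveld, M., ``Affine Hecke
algebras for Langlands parameters'', arXiv:1701.03593.
\bibitem[BC]{BC} Barbasch, D., Ciubotaru, D., ``Hermitian forms for affine Hecke
algebras'', arXiv:1312.3316.
\bibitem[Bo]{Bo} Borel, A., ``Automorphic $L$-functions'', Proc. Sympos. Pure Math.
\textbf{33} (1979), part 2.
\bibitem[BSY]{BSY} Brasselet, J.-P., Sch\"urmann, J., Yokura, S., ``Hirzebruch
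classes and motivic Chern classes for singular spaces'', J. Topol. Anal. \textbf{2}
(2010).
\bibitem[BHK]{BHK} Bushnell, C.J., Henniart, G., Kutzko, P.C., ``Types and explicit
Plancherel formulae for reductive $p$-adic groups'', Clay Math. Proc. \textbf{13}
(2011).
\bibitem[Car]{Car} Carter, R.W., \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[CG]{CG} Chriss, N., Ginzburg, V., \emph{Representation theory and complex
geometry}, Birkh\"auser, 1997.
\bibitem[CKK]{CKK} Ciubotaru, D., Kato, M., Kato, S., ``On characters and formal
degrees of discrete series of affine Hecke algebras of classical types'', Invent.
Math. \textbf{187} (2012).
\bibitem[CO]{CO} Ciubotaru, D., Opdam, E., ``A uniform classification of discrete
series representations of affine Hecke algebras'', Algebra Number Theory
\textbf{11} (2017).
\bibitem[EM]{EM} Evens, S., Mirkovi\'c, I., ``Fourier transform and the
Iwahori--Matsumoto involution'', Duke Math. J. \textbf{86} (1997).
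\bibitem[Fe]{Fe} Feng, Y., ``A note on the spectral transfer morphisms for affine
Hecke algebras'', J. Lie Theory \textbf{29} (2019).
\bibitem[FO]{FO} Feng, Y., Opdam, E., ``On a uniqueness property of supercuspidal
unipotent representations'', arXiv:1504.03458.
\bibitem[FOS1]{FOS1} Feng, Y., Opdam, E., Solleveld, M., ``Supercuspidal unipotent
representations: L-packets and formal degrees'', arXiv:1805.01888.
\bibitem[FOS2]{FOS2} Feng, Y., Opdam, E., Solleveld, M., ``On formal degrees of
unipotent representations'', arXiv:1910.07198.
\bibitem[HII]{HII} Hiraga, K., Ichino, A., Ikeda, T., ``Formal degrees and adjoint
$\gamma$-factors'', J. Amer. Math. Soc. \textbf{21} (2008), 283--304; correction,
1211--1213.
\bibitem[KO]{KO} Kazhdan, D., Okounkov, A., ``On the unramified Eisenstein
spectrum'', arXiv:2203.03486.
\bibitem[KR]{KR} Kriloff, C., Ram, A., ``Representations of graded Hecke
algebras'', Represent. Theory \textbf{6} (2002).
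\bibitem[Lus1]{Lus1} Lusztig, G., ``Cuspidal local systems and graded Hecke
algebras, I'', Publ. Math. IH\'ES \textbf{67} (1988).
\bibitem[Lus2]{Lus2} Lusztig, G., ``Affine Hecke algebras and their graded
version'', J. Amer. Math. Soc. \textbf{2} (1989).
\bibitem[Lus3]{Lus3} Lusztig, G., ``Classification of unipotent representations of
simple $p$-adic groups'', Internat. Math. Res. Notices (1995), 517--589.
\bibitem[Lus4]{Lus4} Lusztig, G., ``Classification of unipotent representations of
simple $p$-adic groups, II'', Represent. Theory \textbf{6} (2002).
\bibitem[Lus5]{Lus5} Lusztig, G., ``Cuspidal local systems and graded Hecke
algebras, III'', Represent. Theory \textbf{6} (2002).
\bibitem[Ma]{Ma} Mackie, M.J., ``Weights and characters for affine Hecke
algebras'', arXiv:2607.10010.
\bibitem[Opd1]{Opd1} Opdam, E., ``A generating function for the trace of the
Iwahori--Hecke algebra'', in \emph{Studies in memory of Issai Schur}, Progr. Math.
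\textbf{210}, Birkh\"auser.
\bibitem[Opd2]{Opd2} Opdam, E., ``On the spectral decomposition of affine Hecke
algebras'', J. Inst. Math. Jussieu \textbf{3} (2004).
\bibitem[Opd3]{Opd3} Opdam, E., ``Spectral transfer morphisms for unipotent affine
Hecke algebras'', Selecta Math. \textbf{22} (2016).
\bibitem[Opd4]{Opd4} Opdam, E., ``Affine Hecke algebras and the conjectures of
Hiraga, Ichino and Ikeda on the Plancherel density'', arXiv:1807.10232.
\bibitem[Re1]{Re1} Reeder, M., ``Formal degrees and L-packets of unipotent discrete
series representations of exceptional $p$-adic groups'', J. reine angew. Math.
\textbf{520} (2000).
\bibitem[Re2]{Re2} Reeder, M., ``Torsion automorphisms of simple Lie algebras'',
Enseign. Math. \textbf{56} (2010).
\bibitem[Sol1]{Sol1} Solleveld, M., ``A local Langlands correspondence for
unipotent representations'', arXiv:1806.11357.
\bibitem[Sol2]{Sol2} Solleveld, M., ``Langlands parameters, functoriality and Hecke
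algebras'', arXiv:1810.12693.
\bibitem[Th]{Th} Thomason, R.W., ``Une formule de Lefschetz en $K$-th\'eorie
\'equivariante alg\'ebrique'', Duke Math. J. \textbf{68} (1992).
\end{thebibliography}
\end{document}
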